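\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\nR}{n_{\R}}
\newcommand{\nC}{n_{\C}}
\newcommand{\ch}{\operatorname{ch}}

\title{Global gauge fixing of p-branes, D-p-branes and M-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact number of irreducible algebraic gauges needed to fix $\kappa$-symmetry for all values of the bosonic fields of a brane. The gauges may be non-covariant and field dependent. The answer covers the D-p-branes, the type II strings, the M-5-brane and all twelve members of the original brane scan. While one gauge suffices for a D-p-brane, the IIA string needs two, the supermembrane three and the heterotic five-brane six. In eleven dimensions every real gauge fails on some rotated copy of any given configuration. The M-5-brane needs two real gauges, but it has a single complex gauge valid for all embeddings and fluxes. Its Killing gauge breaks down at a finite gradient of the scalars, which we determine. We replace it by a gauge in which the (2,0) tensor multiplet action is regular wherever the static gauge exists.
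\end{abstract}

R.~Kallosh \cite{K1,K2} gave a condition for a constant projector to fix $\kappa$-symmetry, and used the Killing gauge to obtain the non-linear (2,0) tensor multiplet from the M-5-brane. The condition involves field dependent matrices, so it may hold for some configurations and fail for others. We ask when any gauge can be admissible everywhere, and how many gauges are needed otherwise.

The known facts closest to this question are the following. D-p-branes have a Lorentz covariant gauge \cite{APS,BKOP,K3}. The classical negative results, for the superstring \cite{BC} and for M-branes \cite{K2}, concern covariant gauges. Particular non-covariant gauges are known to fail on particular configurations; see \cite{GSW} and the recent treatment of the tensionless M-5-brane by I.~Bandos \cite{Ban}. E.~Getzler and S.~W.~Pohorence \cite{GP} recognized the failure of the light-cone gauge of the superparticle as an analogue of the Gribov--Singer problem \cite{Sing}. They showed how to glue local gauges in the Batalin--Vilkovisky formalism, and glued two light-cone gauges. We are not aware of a corresponding determination for membranes or five-branes. The results are collected in the last section.

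\section{WORLDVOLUME FIELDS AND ADMISSIBLE GAUGES}

The target space is flat, of dimension $D=d+1$ and signature $(-+\dots+)$, with orthonormal basis $e_0,\dots,e_d$. A p-brane has $q=d-p$ transverse directions. The fermion $\theta$ belongs to a real spinor space $S$ of dimension $2r$ and transforms as
\begin{equation}
\delta\theta=(1+\Gamma)\kappa+\epsilon ,\qquad \Gamma^2=1,\qquad \operatorname{tr}\Gamma=0 .
\end{equation}
At $\theta=0$ the matrix $\Gamma$ is a Lorentz covariant function of the oriented timelike tangent plane $\Pi$ and of the worldvolume flux, if there is one. We call the space of these data $\M$. Each point of $\M$ is realized by a classical solution, a flat brane with constant flux. The eigenspaces
\begin{equation}
K=\{\psi:\Gamma\psi=\psi\},\qquad K'=\{\psi:\Gamma\psi=-\psi\}
\end{equation}
are real vector bundles of rank $r$ over $\M$. The directions in $K$ are pure gauge.

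The original brane scan \cite{BST,AETW}, with minimal spinors, consists of the following pairs $(p,D)$:
\begin{equation}
\begin{array}{ll}
q=1:\ (1,3),(2,4),\qquad & q=4:\ (1,6),(2,7),(3,8),(4,9),(5,10),\\
q=2:\ (1,4),(2,5),(3,6),\qquad & q=8:\ (1,10),(2,11).
\end{array}
\end{equation}
For these branes $\Gamma=\Gamma_{(0)}$, the product of the gamma matrices along an orthonormal frame of $\Pi$, with a constant phase. For the IIA and IIB strings $\Gamma_{(0)}$ includes a factor $\Gamma_{11}$ or $\sigma_3$. For the M-5-brane \cite{HSW,equiv,K2}
\begin{equation}
\Gamma=\Gamma_{(0)}+\Gamma_{(3)},\qquad \Gamma_{(3)}\Gamma_{(0)}=-\Gamma_{(0)}\Gamma_{(3)}=\Gamma_{(3)},
\label{m5}
\end{equation}
where $\Gamma_{(3)}\propto h_{ijk}\gamma^{ijk}$ and $h$ is a self-dual 3-form on $\Pi$. In all these cases $\Gamma_{(0)}$ commutes with the Lorentz generators that have two tangent indices. It anticommutes with those that have one tangent and one normal index.

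By a \emph{gauge} we mean $r$ conditions
\begin{equation}
\chi\,\theta=0,\qquad \chi:S\to\R^r ,
\end{equation}
where the matrix $\chi$ is any continuous function on an open part of $\M$. The gauge is \emph{admissible} at a point if the Faddeev--Popov map
\begin{equation}
\chi|_K:K\to\R^r
\label{FP}
\end{equation}
is invertible there. This is the usual requirement that no $\kappa$-symmetry survive \cite{BKOP,GSW}.

Condition (\ref{FP}) is necessary for perturbation theory. If $\psi\neq0$ lies in its kernel, then $\theta=f(\xi)\psi$ obeys the gauge condition and is pure gauge on the corresponding flat brane, for every odd function $f$. The fermions then have no propagator. It is also sufficient for fixing the symmetry. The full Faddeev--Popov operator differs from (\ref{FP}) by terms containing fermions, so it can be inverted order by order in $\theta$, and the inverse is local at each order. For the same reason, terms of higher order in $\theta$ in the gauge condition do not affect admissibility.

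For constant $\chi$ the supersymmetry which preserves the gauge is
\begin{equation}
\delta\theta=\epsilon-(\chi|_K)^{-1}\chi\,\epsilon .
\label{susy}
\end{equation}
The gauges of \cite{K1} have $\chi=\mathcal P_+$, where $\mathcal P_\pm=\frac12(1\pm\gamma)$ are constant projectors onto subspaces $S_\pm$. With $C=\mathcal P_+\Gamma\mathcal P_+$ and $A=\mathcal P_-\Gamma\mathcal P_+$, the condition stated there is that $1+C$, $1-C$ and $A$ be invertible. Invertibility of $1+C=\mathcal P_+(1+\Gamma)\mathcal P_+$ alone implies (\ref{FP}), and turns (\ref{susy}) into the rule $\delta\theta=\epsilon'-A(1+C)^{-1}\epsilon$ of \cite{K1}. The other two requirements are too strong, since the Killing gauge has $C=1$ and $A=0$ on its own vacuum. Our negative results therefore apply in particular to the gauges of \cite{K1}.

Reality conditions on fermions are often relaxed in a Berezin integral. We therefore also consider \emph{complex gauges}, for which $\chi:S_\C\to\C^r$ has to be invertible on $K_\C=K\otimes\C$. We define
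\begin{equation}
\nR,\ \nC=\text{least number of real, complex gauges whose admissible regions cover }\M .
\end{equation}
Clearly $\nC\le\nR$. An admissible gauge trivializes $K$, and a trivialization composed with $1+\Gamma$ is an admissible gauge. Thus $\nR$ is the least number of open sets which cover $\M$ and on each of which $K$ is trivial. It is the genus of the frame bundle of $K$ in the sense of A.~S.~Schwarz \cite{Sch}. The same holds for $\nC$ and $K_\C$.

\section{REDUCTION TO STATIC BRANES}

D-p-branes are treated directly in Section 4.1, and we leave them aside here. Every oriented timelike plane can be written uniquely as
\begin{equation}
\Pi=\R(e_0+v)\oplus T,\qquad T\subset\R^d,\quad v\in N=T^\perp,\quad |v|<1 ,
\label{plane}
\end{equation}
where $T$ is an oriented spatial $p$-plane. The static branes, with $v=0$ and $h=0$, form the compact Grassmannian
\begin{equation}
G=SO(d)/\big(SO(p)\times SO(q)\big)\subset\M .
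\end{equation}
We write $\Gamma_T$ and $K_T$ for the values of $\Gamma$ and $K$ on $G$, and $K_0$ for the $+1$ eigenspace of $\Gamma_{(0)}$.

The boost generators $\alpha_u=\Gamma^0\slashed u$, $u\in\R^d$, are real symmetric matrices on $S$. They obey
\begin{equation}
\alpha_u\alpha_w=\slashed u\slashed w,\qquad [\Gamma_T,\alpha_t]=0\ \ (t\in T),\qquad \{\Gamma_T,\alpha_n\}=0\ \ (n\in N).
\label{alpha}
\end{equation}

The flux and the velocity can be removed by the maps
\begin{equation}
K\xrightarrow{\ 1+\Gamma_{(0)}\ }K_0\xrightarrow{\ 1+\Gamma_T\ }K_T ,
\label{iso}
\end{equation}
both of which are isomorphisms. For the first, suppose $\Gamma\psi=\psi$ and $\Gamma_{(0)}\psi=-\psi$. Then $\Gamma_{(3)}\psi=0$ by (\ref{m5}), so $\Gamma\psi=-\psi$ and $\psi=0$. For the second, $K_0=BK_T$, where $B=\cosh\frac\beta2+\alpha_n\sinh\frac\beta2$ is a boost along a unit vector $n\in N$. By (\ref{alpha}), $(1+\Gamma_T)B\psi=2\cosh\frac\beta2\,\psi$ for $\psi\in K_T$.

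It follows that a gauge $\chi_T$ admissible on a region of $G$ extends to the gauge
\begin{equation}
\chi_T\,(1+\Gamma_T)(1+\Gamma_{(0)})\,\theta=0 ,
\label{ext}
\end{equation}
admissible over that region for all $v$ and $h$. Conversely, any gauge can be restricted to $G$. \emph{The numbers $\nR$ and $\nC$ may therefore be computed on $G$.}

For upper bounds we use the light-cone gauge along a unit vector $e\in\R^d$,
\begin{equation}
(1+\alpha_e)\theta=0\quad\Longleftrightarrow\quad\slashed k\theta=0,\qquad k=e_0+e .
\label{lc}
\end{equation}
Suppose that $\psi\in K_T$ is non-zero and $\alpha_e\psi=-\psi$. The component of this equation in $K'$ is $\alpha_{e_N}\psi=0$, where $e_N$ is the normal part of $e$. Since $\alpha_{e_N}^2=|e_N|^2$, we conclude that \emph{on $G$ the gauge (\ref{lc}) is admissible unless $e\in T$}. A $p$-plane cannot contain all of $e_1,\dots,e_{p+1}$, so
\begin{equation}
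\nC\le\nR\le p+1 .
\label{upper}
\end{equation}

For lower bounds we use the standard product argument \cite{Sch}. If a bundle is trivial on $U_j$, each of its characteristic classes of positive degree comes from $H^*(G,U_j)$. If $U_1,\dots,U_n$ cover $G$, a product of $n$ such classes comes from $H^*(G,G)=0$. Hence \emph{a non-zero product of $n$ characteristic classes forces at least $n+1$ gauges}.

The lower bounds use only flat static branes through the origin. They are unchanged if $\chi$ may also depend, in a reparametrization invariant way, on the position and on higher derivatives of the fields. They also hold if a gauge is specified by writing $\theta$ in terms of $r$ unconstrained fermions. Such a parametrization trivializes $S/K\cong K'$, and on $G$ the bundles $K$ and $K'$ are exchanged by reversing the orientation of $T$.

\section{OBSTRUCTIONS TO A GLOBAL GAUGE}

\subsection{Rotations and reality}

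The first obstruction does not depend on the form of $\Gamma$. Take any bosonic configuration $\phi$ and any point $\xi$ of its worldvolume, and consider the rotated configurations $R\phi$ with $R\in SO(d)$. We assume that the bosonic fields are tensors, so that a rotation by $2\pi$ leaves them fixed. Let $\chi(R)$ be the value at $\xi$ of a real gauge on $R\phi$. We require only continuity in $R$. The gauge may depend non-locally on the bosons and on the choice of worldvolume coordinates.

Suppose that the gauge is admissible at $\xi$ for every $R$. For $u\in S^{d-1}$ the matrix $g(u)=\alpha_u\alpha_{e_1}$ represents an element of $Spin(d)$. If $R(u)$ is the corresponding rotation, then
\begin{equation}
g(-u)=-g(u),\qquad R(-u)=R(u).
\end{equation}
Choose an isomorphism $E:\R^r\to K(\phi,\xi)$. By covariance $K(R(u)\phi,\xi)=g(u)K(\phi,\xi)$. The Faddeev--Popov matrix
\begin{equation}
\Phi(u)=\chi(R(u))\,g(u)\,E
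\end{equation}
is therefore a continuous map $S^{d-1}\to GL(r,\R)$ with $\Phi(-u)=-\Phi(u)$.

Let $\ell$ be the tautological line bundle over $\R P^{d-1}$. The sum of $r$ copies of $\ell$ consists of pairs $(u,x)\sim(-u,-x)$ with $x\in\R^r$, and $(u,x)\mapsto\Phi(u)x$ trivializes it. J.~F.~Adams (\cite{Adams}, Theorem 7.4) proved that $\widetilde{KO}(\R P^{d-1})$ is cyclic of order $2^{\nu}$ and generated by $\ell-1$. Here $\nu$ is the number of integers $s$ with $0<s\le d-1$ and $s\equiv0,1,2,4\pmod 8$. Thus \emph{a real gauge can be admissible on a whole rotation orbit only if $2^\nu$ divides $r$}. The values are
\begin{equation}
\begin{array}{c|ccccccccc}
D&3&4&5&6&7&8&9&10&11\\ \hline
2^\nu&2&4&4&8&8&8&8&16&32
\end{array}
\label{RH}
\end{equation}

In eleven dimensions $r=16$. We conclude that \emph{for any M-brane, any real gauge, any configuration and any point on it, the gauge fails at that point on some rotated copy of the configuration}. The same is true for $N=1$, $D=10$, where $r=8$. The type II theories have $r=16$, the smallest value allowed in ten dimensions.

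\subsection{Four or eight transverse directions}

Consider the members of the brane scan with $q=4$ or $q=8$, together with the IIA string. In even $D$ the minimal spinors of these branes are chiral, and in odd $D$ the product of all gamma matrices is a number. For the IIA string the factor $\Gamma_{11}$ has the same effect. In each case $\Gamma_T$ is, up to sign, the product of the normal gamma matrices:
\begin{equation}
\Gamma_T=\pm\,\alpha_{n_1}\cdots\alpha_{n_q}=\pm\, s_1\cdots s_m,\qquad s_j=i\alpha_{n_{2j-1}}\alpha_{n_{2j}},\quad m=q/2 .
\end{equation}
Define $t_l$ in the same way from orthogonal 2-planes in $T$. The $s_j$ and $t_l$ are commuting involutions. A non-empty product of distinct ones is traceless, being a product of an even number of distinct anticommuting matrices.

The bundles $K$ and $K'$ on $G$ are homogeneous, so their Chern characters are given by their weights \cite{BH}. Let $\pm x_j$ and $\pm y_l$ be the non-zero Chern roots of $N_\C$ and $T_\C$. Then
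\begin{align}
\ch K_\C-\ch K'_\C&=\operatorname{tr}\Big[\Gamma_T\exp\Big(\tfrac12\sum_j x_js_j+\tfrac12\sum_l y_lt_l\Big)\Big]\nonumber\\
&=\pm\,2r\prod_j\sinh\frac{x_j}2\prod_l\cosh\frac{y_l}2 .
\label{char}
\end{align}
The sum $K\oplus K'=S$ is trivial, and $x_1\cdots x_m$ is the Euler class $\mathsf e(N)$. In rational cohomology we obtain
\begin{equation}
\ch_m K_\C=\pm\,2^{-m}\,r\;\mathsf e(N).
\label{chm}
\end{equation}

Next we show that for any even $q$
\begin{equation}
\int_G\mathsf e(N)^p=\pm2 .
\label{euler}
\end{equation}
The integral counts, with signs, the zeros of the section $((e_1)_N,\dots,(e_p)_N)$ of $N^{\oplus p}$. There are two zeros, the plane spanned by $e_1,\dots,e_p$ with its two orientations. Nearby planes are graphs of linear maps $M$, and the section equals $-(Me_1,\dots,Me_p)$ to first order. Both zeros are therefore simple. The rotation by $\pi$ in the $(e_1,e_{p+1})$ plane exchanges them and preserves the orientations of $G$ and $N$. It changes the section only by the sign of its first component, which does not affect the index because $q$ is even. The two indices are thus equal, which proves (\ref{euler}).

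By (\ref{chm}) and (\ref{euler}), $(\ch_mK_\C)^p\ne0$, so at least $p+1$ complex gauges are needed. Together with (\ref{upper}) this gives the \emph{exact answer}
\begin{equation}
\nR=\nC=p+1\qquad(q=4,8).
\label{exact}
\end{equation}

The absence of a single global gauge persists if $\chi$ depends on the worldvolume coordinates. To see this, restrict to the parametrized branes
\begin{equation}
X=\xi^0e_0+\dots+\xi^{p-1}e_{p-1}+\xi^p u,\qquad u\in S^q ,
\label{sphere}
\end{equation}
with $u$ a unit vector orthogonal to $e_0,\dots,e_{p-1}$. On this sphere $N=TS^q$, and (\ref{chm}) is non-zero.

\section{EXAMPLES}

\subsection{D-p-branes and GS superstrings}

If a constant involution $\gamma$ anticommutes with $\Gamma$ everywhere, then $C=0$ and $(1+\gamma)\theta=0$ is admissible on all of $\M$. For D-p-branes with any Born--Infeld field one may take $\gamma=\Gamma_{11}$ in IIA and $\gamma=\sigma_3$ in IIB \cite{APS,BKOP,K3}. For the IIB string $\gamma=-\sigma_1$ gives the familiar gauge $\theta^1=\theta^2$ \cite{DGT}. In these known cases $\nR=\nC=1$.

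For the heterotic and IIA strings, (\ref{exact}) gives $\nR=\nC=2$. The failure of the covariant gauge for the IIA string, noted in \cite{K1}, therefore cannot be cured by giving up covariance or by allowing field dependence.

The difference between IIA and IIB depends on the induced metric being non-degenerate, which excludes pointlike strings. In phase space these can be included. The gauge directions of $\theta^1$ and $\theta^2$ are then the kernels of $\slashed l_\pm$, where $l_\pm=P\pm X'$ are null and are taken to be non-zero. Write $l_\pm\propto e_0+u_\pm$, with $(u_+,u_-)\in S^8\times S^8$. The kernels are the eigenspaces $\alpha_{u_\pm}=-1$, so each is a copy of the heterotic bundle.

By (\ref{chm}) we now have $\ch_4K_\C=\pm\omega_+\pm\omega_-$, where $\omega_\pm$ are the fundamental cohomology classes of the two spheres. The square of this class is non-zero, so three gauges are needed. The gauge (\ref{lc}) fails only if $\alpha_e-\alpha_{u_+}$ or $\alpha_e-\alpha_{u_-}$ is singular, that is if $e=u_+$ or $e=u_-$. Three distinct light-cone gauges therefore suffice. \emph{On this phase space both type II strings need exactly three gauges.} With one sphere, the same argument shows that the two light-cone charts of the superparticle in \cite{GP} cannot be replaced by one gauge of our type.

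\subsection{BST supermembrane}

For the eleven-dimensional membrane (\ref{exact}) gives $\nR=\nC=3$. This minimum is attained by constant projectors:
\begin{equation}
(1+\Gamma_1)\theta=0,\qquad(1+\Gamma_2)\theta=0,\qquad(1+\Gamma_3)\theta=0 .
\label{m2}
\end{equation}
Indeed, at any point of $\M$ the matrix $\Gamma$ commutes with the gamma matrices tangent to $\Pi$ and anticommutes with the normal ones. If $0\neq\psi\in K$ and $\slashed e\psi=-\psi$, the normal part of $\slashed e$ annihilates $\psi$. The normal space is Euclidean, so $e$ is tangent to $\Pi$. A timelike 3-plane cannot contain $e_1$, $e_2$ and $e_3$, and hence one of the gauges (\ref{m2}) is always admissible.

The matrix $\Gamma$ of the IIA string has the same commutation properties. Two of the gauges (\ref{m2}) cover its space $\M$.

\subsection{M-5-brane}

Section 3.1 shows that $\nR\ge2$. We now give two real gauges which cover $\M$, and one complex gauge which does so alone.

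We use real gamma matrices, with $\Gamma_0$ antisymmetric and the others symmetric. The invariant form is $\bar\psi\psi'=\psi^T\Gamma_0\psi'$. It vanishes on each eigenspace of $\Gamma_{(0)}$, because in the rest frame $\Gamma_{(0)}$ is symmetric and anticommutes with $\Gamma_0$. By (\ref{m5}) the elements of $K$ are
\begin{equation}
\psi=\zeta+\tfrac12\Gamma_{(3)}\zeta,\qquad\zeta\in K_0 .
\label{graph}
\end{equation}
The spinors in this linear algebra are commuting.

The first gauge is the light-cone gauge $\slashed k\theta=0$, with $k=e_0+e_{10}$. \emph{For any flux it is admissible unless $k$ is tangent to $\Pi$.} Suppose that $0\ne\psi\in K$ and $\slashed k\psi=0$. Then $\alpha_{e_{10}}\psi=-\psi$, which gives $\bar\psi\Gamma^m\psi=|\psi|^2k^m$. If $n$ is normal to $\Pi$, then $\slashed n$ commutes with $\Gamma_{(0)}$, and only the cross terms from (\ref{graph}) contribute:
\begin{equation}
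|\psi|^2\,k\cdot n=\bar\psi\slashed n\psi=\bar\zeta\,\slashed n\,\Gamma_{(3)}\zeta=0 .
\end{equation}
In the last step we used that $\slashed n\Gamma_{(3)}$ is a combination of the $\Gamma_{m_1\dots m_4}$, and that the matrices $\Gamma_0\Gamma_{m_1\dots m_4}$ are antisymmetric. So $k$ is tangent.

The second gauge is of the form (\ref{ext}):
\begin{equation}
(1+\Gamma_{10})(1+\Gamma_T)(1+\Gamma_{(0)})\,\theta=0 .
\label{second}
\end{equation}
By (\ref{iso}) it fails only if some non-zero $\psi\in K_T$ obeys $\Gamma_{10}\psi=-\psi$. The matrix $\Gamma_T$ anticommutes with the tangent gamma matrices and commutes with the normal ones. The part of $\Gamma_{10}$ along $T$ must then annihilate $\psi$, so $e_{10}$ is orthogonal to $T$.

The two gauges never fail together. If $k\in\Pi$, then (\ref{plane}) gives $e_{10}=v+t$ with $t\in T$. Since $|v|<1$ we have $t\ne0$, and $e_{10}$ is not orthogonal to $T$. Hence $\nR=2$.

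The complex gauge is
\begin{equation}
(1+i\Gamma_0)(1+\Gamma_{(0)})\,\theta=0 .
\label{complex}
\end{equation}
It consists of 16 conditions, since $i\Gamma_0$ is a constant traceless involution, and it is $Spin(10)$ covariant. By (\ref{iso}) it can fail only if there are real $\psi_1,\psi_2\in K_0$, not both zero, with $\Gamma_0(\psi_1+i\psi_2)=i(\psi_1+i\psi_2)$. This means $\Gamma_0\psi_2=\psi_1$, so that
\begin{equation}
|\psi_1|^2=\bar\psi_1\psi_2=0
\end{equation}
and both spinors vanish. \emph{The gauge (\ref{complex}) is admissible for every embedding and every flux}, and
\begin{equation}
\nR=2,\qquad\nC=1 .
\end{equation}
The obstruction for the M-5-brane is thus due entirely to reality, unlike that for the membrane.

If one insists on constant real projectors, three are enough at finite field strength. Take the light-cone gauges along $\pm e_{10}$ and the gauge $(1+\Gamma_{10})\theta=0$. If the first two fail, $e_{10}$ is tangent to $\Pi$. Self-duality then gives $\frac12\Gamma_{(3)}=\Gamma_{10}\,b$ on $K_0$, where $b$ is a bivector in the five tangent directions orthogonal to $e_{10}$. By (\ref{graph}), failure of the third gauge requires $b\zeta=-\zeta$ with $\zeta\neq0$. An element of $so(1,4)$ whose spectrum is not purely imaginary has the form $\beta\Gamma_{01}+\rho\Gamma_{23}$ in a suitable tangent frame, with eigenvalues $\pm\beta\pm i\rho$. Hence $b=\pm\Gamma_{01}$. This is the critical value of $h$, at which the field strength given by the non-linear relation of \cite{HSW} diverges.

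\subsection{The remaining p-branes}

For $(p,D)=(1,3),(1,4),(2,4)$ we have $r=1,2,2$, and (\ref{RH}) excludes a global real gauge. The space $G$ is $S^1$ or $S^2$ and is covered by two contractible sets, so $\nR=2$. Complex bundles on these spheres are classified by rank and $c_1$, and $c_1(K_\C)=0$. Hence $\nC=1$.

For $(2,5)$ and $(3,6)$ we have $S=\C^4$ and $\Gamma_T=\pm i\alpha_{n_1}\alpha_{n_2}$, so that $K$ is itself a complex bundle of rank two. Charge conjugation is an antilinear map of $S$ which commutes with the Lorentz generators, and so exchanges $K$ and $K'$. Therefore $K_\C\cong K\oplus\bar K\cong K\oplus K'$ is trivial and $\nC=1$.

For the real count, the trace (\ref{char}) taken on $\C^4$ gives $\ch K=2\pm2\sinh\frac x2\cosh\frac y2$. Thus, rationally, $c_1=\pm\mathsf e(N)$ and $2c_2=c_1^2$. By (\ref{euler}),
\begin{equation}
\int_G c_1^2=\pm2\quad(p=2),\qquad\qquad\int_G c_1c_2=\pm1\quad(p=3).
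\end{equation}
The Stiefel--Whitney classes $w_2$ and $w_4$ of $K$ are $c_1$ and $c_2$ modulo 2. For $p=2$ the class $c_1$ is not divisible by 2, so $w_2\ne0$. For $p=3$ we have $w_2w_4\ne0$. In both cases $\nR\ge p$.

The light-cone gauges along $e_1,\dots,e_{p-1}$ cover all of $G$ outside the two-sphere (\ref{sphere}). On that sphere $K$ is an oriented real bundle of rank four with $w_2=\mathsf e(TS^2)\bmod 2=0$. It is therefore trivial there and in a neighbourhood, and one more gauge completes the cover. So $\nR=2$ for $(2,5)$ and $\nR=3$ for $(3,6)$.

\section{RANGE OF THE KILLING GAUGE}

The static gauge $X^i=\xi^i$ describes only those planes which are graphs over a reference brane. One might hope that the Killing gauge $\mathcal P_+\theta=0$, with $\gamma=\Gamma|_{\rm cl}$, is admissible at least on this region. We show that this is true for the IIA string and the supermembrane, and false for the M-5-brane. Until Section 5.1 we set $h=0$.

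Let $m_a=\partial X^{a}$ be the gradients of the transverse scalars, regarded as vectors in the reference plane, and let $\mathcal G_{ab}=m_a\cdot m_b$. Denote the transverse basis vectors by $n_a$. The vectors $n_a-m_a$ are normal to $\Pi$ and have Gram matrix $1+\mathcal G$, so the eigenvalues of $\mathcal G$ exceed $-1$. On that range the function $f(x)=\arctan\sqrt x/\sqrt x$ is real analytic. We define
\begin{equation}
w_a=\sum_b f(\mathcal G)_{ab}\,m_b,\qquad\Omega=\tfrac12\sum_a\slashed n_a\slashed w_a,\qquad L=e^{\Omega}.
\label{L}
\end{equation}

A transverse rotation makes $\mathcal G$ diagonal, with entries $\tan^2\varphi_a$. The $w_a$ are then mutually orthogonal and $w_a^2=\varphi_a^2$. At most one of them is timelike, and its angle is imaginary. The other angles lie in $[0,\pi/2)$. The Lorentz transformation $L$ sends a vector $x$ of the reference plane to
\begin{equation}
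x+\sum_a(w_a\cdot x)\left[\frac{\cos\varphi_a-1}{\varphi_a^2}\,w_a+\frac{\sin\varphi_a}{\varphi_a}\,n_a\right],
\end{equation}
with the limiting coefficients when $\varphi_a=0$. Call $y$ the part of this vector in the reference plane. Both $m_a\cdot y$ and the component along $n_a$ equal $(m_a\cdot x)\cos\varphi_a$, so the vector lies in $\Pi$. The map $x\mapsto y$ has determinant $\prod_a\cos\varphi_a>0$. Thus $L$ carries the reference plane to $\Pi$ with its orientation, and
\begin{equation}
\Gamma_{(0)}=L\gamma L^{-1},\qquad K_0=LS_+ .
\end{equation}
Since $\Omega$ anticommutes with $\gamma$, the Faddeev--Popov matrix of the Killing gauge is
\begin{equation}
\mathcal P_+L\,\mathcal P_+=\cosh\Omega\,\big|_{S_+}.
\end{equation}

The matrices $\slashed n_a\slashed w_a$ commute and square to $-\varphi_a^2$. Conjugation by $\slashed n_a$ reverses the sign of the $a$-th one and fixes the others. The eigenvalues of $\Omega$ are therefore $\frac i2\sum_a\pm\varphi_a$, with all choices of signs. If $\Omega\psi=\mu\psi$ with $\mu\neq0$, then $\gamma\psi$ has eigenvalue $-\mu$. The vector $\psi+\gamma\psi\in S_+\otimes\C$ is then non-zero and is an eigenvector of $\cosh\Omega$ with eigenvalue $\cosh\mu$. Hence \emph{the Killing gauge fails exactly when}
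\begin{equation}
\varphi_1\pm\varphi_2\pm\dots\pm\varphi_q\in\pi+2\pi\mathbb Z
\label{angles}
\end{equation}
\emph{for some choice of signs}. Failure means that the brane shares a supersymmetry with the reference antibrane. For real angles (\ref{angles}) accordingly has the form of the condition found by N.~Ohta and P.~K.~Townsend for M-5-branes at angles \cite{OT}.

Condition (\ref{angles}) cannot hold if one angle is imaginary. Otherwise at most $p$ angles are non-zero, and each is below $\pi/2$. For $p\le2$ there is no solution. The Killing gauges of the IIA string and the supermembrane are thus admissible wherever the static gauge is.

For the M-5-brane there are five angles. The Killing gauge is admissible when all eigenvalues of $\partial X^a\cdot\partial X^b$ are below
\begin{equation}
\tan^2\frac\pi5=5-2\sqrt5 .
\label{bound}
\end{equation}
The bound is sharp, since the gauge fails on the flat classical solution
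\begin{equation}
X^a=\tan\frac\pi5\;\xi^a,\qquad a=1,\dots,5 .
\label{sol}
\end{equation}
It also fails on the whole hypersurface $\sum_a\varphi_a=\pi$ through this point in the space of gradients. On these backgrounds the tensor multiplet action of \cite{K1,K2} retains a local fermionic symmetry at quadratic order and has no fermion propagator.

\subsection{A regular action for the (2,0) tensor supermultiplet}

No other constant gauge can repair this while keeping $Spin(1,5)\times USp(4)$ manifest. The spaces $S_\pm$ are inequivalent irreducible representations of that group, so they are the only invariant 16-dimensional subspaces of $S$. The remaining choice, $\mathcal P_-\theta=0$, fails already on the vacuum.

A field dependent gauge does repair it. We rotate the fermions to the frame of the brane, a device familiar from semiclassical string computations \cite{DGT}, using the explicit matrix (\ref{L}):
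\begin{equation}
\theta=L(\partial X)\,\lambda,\qquad\mathcal P_+\lambda=0 .
\label{new}
\end{equation}
Here $\chi=\mathcal P_+L^{-1}=\frac12L^{-1}(1+\Gamma_{(0)})$, with $\Gamma_{(0)}$ evaluated at $\theta=0$. By (\ref{iso}) \emph{this gauge is admissible on the entire static gauge region, for every flux $h$}. It is real, analytic and covariant under $Spin(1,5)\times USp(4)$. With $a$ the auxiliary scalar of the M-5-brane action, the gauge-fixed action is
\begin{equation}
S_{(2,0)}(X^a,\lambda,A_{ij},a)=S_{M\text{-}5}\big(X^i=\xi^i,\ X^a,\ \theta=L\lambda,\ A_{ij},\ a\big).
\end{equation}

Since $L=1+O(\partial X)$, the field content and the free limit are those of \cite{K1}. Since the Faddeev--Popov map is invertible, the compensating transformations for all 32 supersymmetries exist throughout the region, order by order in $\lambda$. In particular they exist on the solution (\ref{sol}). The price is that the fermionic interactions contain second derivatives of the scalars, through $L^{-1}\partial_iL$. There is no conflict with Section 3.1, because the static gauge region contains no complete rotation orbit.

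\section{SUMMARY OF NEW RESULTS}

We have determined the least numbers of real and complex gauges which fix $\kappa$-symmetry for all timelike embeddings and all fluxes:
\begin{center}
\begin{tabular}{l|c|c}
brane & $\nR$ & $\nC$\\ \hline
D-p-branes, IIB string & 1 & 1\\
heterotic and IIA strings & 2 & 2\\
supermembrane, $D=11$ & 3 & 3\\
M-5-brane & 2 & 1\\
$p$-brane in $D=p+5$, \ $1\le p\le5$ & $p+1$ & $p+1$\\
$(p,D)=(3,6)$ & 3 & 1\\
$(p,D)=(1,3),(1,4),(2,4),(2,5)$ & 2 & 1
\end{tabular}
\end{center}
The first line restates known gauges. In the other lines the lower bounds hold for all irreducible algebraic gauges, with no assumption of Lorentz covariance or constancy. In eleven dimensions a real gauge fails already on the rotation orbit of every configuration.

For the supermembrane the three constant gauges (\ref{m2}) are optimal. For the M-5-brane the light-cone gauge and (\ref{second}) form an optimal real pair, and the complex gauge (\ref{complex}) is global. If only constant real projectors are allowed, the M-5-brane needs either two or three, and we have not decided which.

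At zero flux the Killing gauge of the M-5-brane fails precisely on the locus (\ref{angles}), first at the value (\ref{bound}). The gauge (\ref{new}) removes this degeneracy from the (2,0) tensor multiplet action and keeps its six-dimensional Lorentz symmetry and $USp(4)$ symmetry manifest.

The negative statements concern gauges with $r$ independent conditions or $r$ unconstrained fermions. They do not exclude reducible conditions such as $(1+\Gamma)\theta=0$, or formulations with auxiliary commuting spinors \cite{Sor}. Nor do they exclude a quantization in which local gauges are glued as in \cite{GP}. For such a construction with algebraic gauges, the table gives the least number of charts.

\end{document}
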